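\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Fact}[Def]{Fact}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem*{Claim*}{Claim}
\newtheorem{Step}{Step}
\newtheorem{Question}{Question}
\setlist[enumerate]{label=(\alph*),leftmargin=2pc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\res}{{\upharpoonright}}

\title{Minimal Borel sets for continuous reducibility on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

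\begin{document}

\begin{abstract}
We classify the Borel subsets of the real line that are minimal with respect to continuous reducibility, and we show that every non-trivial Borel set lies above one of them. Apart from the open and the closed sets, the minimal degrees come in complementary pairs. There is one pair for each non-selfdual Borel Wadge class of the Cantor space, other than $\{\emptyset\}$, that is closed under unions separated by $F_\sigma$ sets. In particular, there are exactly $\aleph_1$ minimal degrees. The classification is the same in every path-connected metrizable space with more than one point. We deduce that the first-order theory of the Wadge degrees of Borel subsets of $\RR^n$ is computably isomorphic to true second-order arithmetic. We further answer three questions of Ikegami, Schlicht and Tanaka. Finally, we give complete invariants for piecewise continuous reducibility of Borel subsets of $\RR$ that have no local type in the finite difference hierarchy over the $F_\sigma$ sets.
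\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For subsets $A$ and $B$ of a topological space $X$, one writes $A\leq B$ and calls $A$ \emph{Wadge reducible} to $B$ if $A$ is the preimage of $B$ under a continuous self-map of $X$. On the Cantor space and the Baire space, this quasi-order arranges the Borel sets in a hierarchy that is well-founded and linear up to complements, and whose levels have been described completely \cite{Wadge,Louveau}.

The real line behaves very differently. Hertling \cite{Hertling} found infinite antichains and descending chains, Schlicht \cite{Schlicht} found uncountable antichains in every metric space of positive dimension, and Ikegami, Schlicht and Tanaka \cite{IST} embedded $\mathcal{P}(\omega)/\mathsf{fin}$. The positive results concern the bottom of the quasi-order. Call a set \emph{non-trivial} if it is neither empty nor the whole space, and \emph{minimal} if it is minimal among the non-trivial sets. Selivanov \cite{Selivanov} observed that the non-trivial open sets and the non-trivial closed sets are minimal. One of the main results of \cite{IST} is the construction of a minimal set below $\QQ$. Counting its complement, this gives four minimal degrees, and \cite[Question 4]{IST} asks whether there are infinitely many.

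In this paper, we determine all minimal Borel sets. The invariants turn out to be classical Wadge classes. We now state the main results in the order in which they are proved.

\begin{Def}\label{def basic}
A non-selfdual Wadge class $\Gamma\neq\{\emptyset\}$ of Borel subsets of $2^\omega$ is \emph{basic} if $\bigcup_{n}(A_n\cap P_n)\in\Gamma$ whenever the sets $A_n$ are in $\Gamma$ and the sets $P_n$ are pairwise disjoint and $F_\sigma$.
\end{Def}

Examples are $\bS^0_\alpha$ for $\alpha\geq2$, $\bP^0_\alpha$ for $\alpha\geq 3$ and the difference classes $D_\alpha(\bS^0_2)$ for $\alpha\geq1$. For each basic class $\Gamma$, we construct a Borel subset $M_\Gamma$ of $\RR$.

\begin{Thm} (Theorem \ref{classification})
Every non-trivial Borel subset of $\RR$ lies above a minimal set. The following is a list without repetitions of the minimal Borel degrees: the non-trivial open sets, the non-trivial closed sets, and the degrees of $M_\Gamma$ and $\RR\setminus M_\Gamma$ for all basic classes $\Gamma$. In particular, there are exactly $\aleph_1$ of them.
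\end{Thm}

The set constructed in \cite{IST} corresponds to the smallest basic class $\bS^0_2$. Although the basic classes are almost well-ordered by inclusion, the sets $M_\Gamma$ are pairwise incomparable. The reason is that a non-constant continuous function on $\RR$ covers an interval, so the preimage of a set is as complicated as the set is on this interval. The same fact is the main obstacle to constructing reductions. A reduction has to pass through all features of its target, including all intervals on which the target or its complement is full, and a minimal set must provide room for any possible arrangement of these intervals.

The next result answers \cite[Question 3]{IST}, which asks whether the well-founded part below $\QQ$ contains anything besides the minimal set.

\begin{Thm} (Theorem \ref{cover})
There is a set $N\leq\QQ$ such that exactly one non-trivial degree lies strictly below $N$.
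\end{Thm}

The classification does not depend on the space, as long as it is path-connected. Moreover, minimal sets can serve as letters from which other sets are spelled. This answers \cite[Question 5]{IST} on gaps and determines the complexity of the first-order theory.

\begin{Thm} (Theorems \ref{path connected}, \ref{gap} and \ref{theory})
Let $X$ be a path-connected metrizable space with more than one point.
\begin{enumerate}
\item Every non-trivial Borel subset of $X$ lies above a minimal set, and the minimal Borel degrees of $X$ are classified by the same list as those of $\RR$.
\item The Wadge degrees of Borel subsets of $X$ contain an $(\omega,\omega)$-gap.
\item True second-order arithmetic is computably reducible to the first-order theory of these degrees. For $X=\RR^n$, the two theories are computably isomorphic.
\end{enumerate}
\end{Thm}

The proofs attach to each Borel set $A$ a countable set $\tp(A)$ of \emph{types}, which record its Wadge class and its category on intervals. We finally apply this to reducibility by piecewise continuous functions, written $\leq_2$. Motto Ros, Schlicht and Selivanov \cite[Corollary 5.21]{MSS} showed that $\leq_2$ violates the semi-linear ordering principle on $\RR$. In the next statement, $d(A)$ is the $\leq_2$-degree of a copy of $A$ in the Baire space. A type is \emph{large} if its class does not consist of finite Boolean combinations of $F_\sigma$ sets.

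\begin{Thm} (Theorem \ref{piecewise})
Suppose that $A$ and $B$ are Borel subsets of $\RR$ and all types of $A$ are large. Then $A\leq_2B$ if and only if $d(A)\leq d(B)$ and $\tp(A)\subseteq\tp(B)$.
\end{Thm}

The idea of collapsing intervals and building reductions by a back-and-forth argument is taken from the treatment of $F_\sigma$ sets in \cite{IST}. Wadge class and category are also the invariants in Steel's homeomorphism theorem \cite{Steel} and in the analysis of zero-dimensional homogeneous spaces by van Engelen \cite{vE}, Carroy, Medini and M\"uller \cite{CMM1} and Medini and Vidny\'anszky \cite{MV}. Lemma \ref{types exist} adapts an argument from that theory to the line. The central new ingredients are Lemmas \ref{universal} and \ref{reduction}.

Section 2 fixes notation and recalls the facts about Wadge classes that we use. Section 3 introduces types. The sets $M_\Gamma$ are defined in Section 4, reductions are constructed in Section 5, and the classification follows in Section 6. Section 7 treats other spaces, gaps and the first-order theory, and Section 8 treats piecewise continuous functions. Section 9 lists some open questions.

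\section{Notation}

\subsection{Sets of reals}
Intervals always have more than one point. We write $\cl(A)$ for the closure and $\partial A$ for the boundary of $A$. When a set $A$ is fixed, the \emph{color} of a point is the information whether it belongs to $A$, and a set is \emph{monochromatic} if all its points have the same color. A function on an interval is \emph{nowhere constant} if it is not constant on any subinterval. For $s\in2^{<\omega}$ and $C\subseteq 2^\omega$, let $[s]$ be the set of infinite extensions of $s$ and $C_s=\{x\mid s{}^\smallfrown x\in C\}$. We identify $\mathcal{P}(\omega)$ with $2^\omega$.

\subsection{Reducibility}
It is convenient to compare subsets of different spaces. A \emph{reduction} of $A\subseteq X$ to $B\subseteq Y$ is a continuous function $f\colon X\to Y$ with $A=f^{-1}(B)$, and $A\leq B$ means that there is one. We write $A\equiv B$ if $A\leq B\leq A$ and call the equivalence classes \emph{degrees}.

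Following \cite{IST}, a subset of $\RR$ satisfies condition (I) if the closure of every monochromatic interval is monochromatic.

\begin{Fact}\label{condition I}
(\cite{Selivanov}, \cite[Section 5]{IST}) The non-trivial open subsets of $\RR$ form a minimal degree, and so do the non-trivial closed subsets. These sets do not satisfy (I), and one of them is reducible to any given set that does not satisfy (I). Moreover, (I) is preserved under continuous preimages.
\end{Fact}

\subsection{Wadge classes}
A \emph{Wadge class} is a collection $\Gamma=\{S\subseteq2^\omega\mid S\leq C\}$ for some $C\subseteq 2^\omega$. The class of complements is denoted by $\check\Gamma$, and $\Gamma$ is \emph{selfdual} if $\Gamma=\check\Gamma$.

The \emph{pattern} of a point $x$ with respect to a sequence $\vec F=\langle F_i\mid i\in\omega\rangle$ of sets is $\{i\mid x\in F_i\}$. For $\Phi\subseteq\mathcal{P}(\omega)$, let $\Phi(\vec F)$ be the set of points whose pattern is in $\Phi$. For a metrizable space $X$, let $\Gamma_\Phi(X)$ be the class of all sets $\Phi(\vec F)$, where the $F_i$ are $F_\sigma$ subsets of $X$. We will use the following results of Wadge, Martin, Monk, Louveau, Saint Raymond and Van Wesep.

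\begin{Fact}\label{Wadge facts}
The following statements hold for Borel subsets of $2^\omega$.
\begin{enumerate}
\item For all $A$ and $B$, we have $A\leq B$ or $B\leq 2^\omega\setminus A$.
\item Reducibility is well-founded.
\item If $C\equiv2^\omega\setminus C$, then $C_s<C$ for some $s\in2^{<\omega}$.
\item Suppose that $\Gamma$ is a non-selfdual Wadge class that contains $\bigcup_n(A_n\cap P_n)$ whenever all $A_n$ are in $\Gamma$ and the $P_n$ partition $2^\omega$ into $\bD^0_2$ sets. Then there is a non-selfdual Wadge class $\Lambda$ such that $\Gamma$ consists of the preimages of sets in $\Lambda$ under $\bS^0_2$-measurable functions $2^\omega\to2^\omega$.
\item Every non-selfdual Wadge class is of the form $\{\Psi(\vec O)\mid O_i\text{ open}\}$ for some $\Psi\subseteq\mathcal{P}(\omega)$.
\end{enumerate}
\end{Fact}

For (a) and (b), see \cite[Theorems 21.14 and 21.15]{Kechris}. Statements (c), (d) and (e) follow from Corollary 5.5, Theorem 16.1 and the main theorem of \cite{CMM2}, whose Borel versions are theorems of $\mathsf{ZFC}$.

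\begin{Lem}\label{normal Phi}
Every basic class $\Gamma$ equals $\Gamma_\Phi(2^\omega)$ for some nonempty Borel set $\Phi$ with $\emptyset\notin\Phi$.
\end{Lem}
\begin{proof}
Take $\Lambda$ as in Fact \ref{Wadge facts}(d) and $\Psi$ as in (e) for $\Lambda$. Then $\Gamma\subseteq\Gamma_\Psi(2^\omega)$. Conversely, suppose that $F_i=\bigcup_kP_{i,k}$ with $P_{i,k}$ closed. The function that sends $x$ to $\{(i,k)\mid x\in P_{i,k}\}\in 2^{\omega\times\omega}$ is $\bS^0_2$-measurable, and each $F_i$ is the preimage of an open set. Hence $\Psi(\vec F)\in\Gamma$.

Now let $\Phi=\{w\mid 0\in w\text{ and }\{i\mid i+1\in w\}\in\Psi\}$. Then $\Gamma_\Phi(2^\omega)$ consists of the intersections of sets in $\Gamma$ with $F_\sigma$ sets, so it equals $\Gamma$. Finally, $\Phi$ is nonempty since $\Gamma\neq\{\emptyset\}$, and it is Borel since $\Phi\in\Gamma_\Phi(2^\omega)$.
\end{proof}

We fix such a set $\Phi$ for each basic class $\Gamma$ and write $\Gamma(X)=\Gamma_\Phi(X)$ and $\check\Gamma(X)=\Gamma_{\mathcal{P}(\omega)\setminus\Phi}(X)$. Both classes contain $\emptyset$ and $X$ and are closed under continuous preimages. For $Y\subseteq X$, the sets in $\Gamma(Y)$ are the traces of the sets in $\Gamma(X)$. Part (b) of the next lemma is an instance of a theorem of Saint Raymond (see \cite[Exercise 24.20]{Kechris}).

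\begin{Lem}\label{classes}
Suppose that $\Gamma$ is basic and $X$, $Y$ are nonempty compact metrizable spaces.
\begin{enumerate}
\item If the sets $P_n\subseteq X$ are closed and pairwise disjoint and $A_n\in\Gamma(P_n)$, then $\bigcup_nA_n\in\Gamma(X)$.
\item If $p\colon X\to Y$ is a continuous surjection and $p^{-1}(B)\in\Gamma(X)$, then $B\in\Gamma(Y)$. The same holds for $\check\Gamma$.
\item If $B\subseteq X$ is Borel and $B\notin\check\Gamma(X)$, then every set in $\Gamma(2^\omega)$ is reducible to $B$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), form the unions of the witnessing $F_\sigma$ sets coordinatewise and recall that $\emptyset\notin\Phi$.

For (b), let $p^{-1}(B)=\Phi(\vec F)$ and choose closed sets $P_0,P_1,\dots$ such that each $F_i$ is a union of some of them. For $y\in Y$, let $X_0(y)=p^{-1}(\{y\})$. Let $X_{j+1}(y)=X_j(y)\cap P_j$ if this is nonempty and $X_{j+1}(y)=X_j(y)$ otherwise. Pick $s(y)\in\bigcap_jX_j(y)$. Then $s(y)\in P_j$ holds if and only if $X_j(y)$ meets $P_j$. This is a finite Boolean combination of the closed conditions $y\in p(\bigcap_{i\in u}P_i)$ for $u\subseteq\{0,\dots,j\}$. Hence each $s^{-1}(F_i)$ is $F_\sigma$, and $\Phi$ applied to these sets yields $B$. The proof for $\check\Gamma$ is the same.

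For (c), take a continuous surjection $p\colon2^\omega\to X$. By (b) we have $p^{-1}(B)\notin\check\Gamma$, so Fact \ref{Wadge facts}(a) applies.
\end{proof}

\section{Types of Borel sets}

In this section, we show that a Borel set that is dense and codense has a canonical complexity on some interval, and that this complexity is invariant under reductions.

\begin{Def}
Suppose that $\Gamma$ is a basic class and $I$ is a compact interval. A set $A$ has \emph{type $\Gamma$ on $I$} if $A\cap I$ is meager, $A\cap I\in\Gamma(I)$, and $A\cap S\notin\check\Gamma(S)$ for all compact intervals $S\subseteq I$. It has \emph{type $-\Gamma$ on $I$} if its complement has type $\Gamma$ on $I$.
\end{Def}

A set with a type on $I$ is dense and codense in $I$ and has the same type on all compact subintervals. Moreover, the type is unique. Indeed, its sign is determined by category, and by Lemma \ref{classes}(c) a set of type $\Gamma$ on $I$ determines $\Gamma$ as the class of subsets of $2^\omega$ that are reducible to its restriction to $I$.

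\begin{Lem}\label{types exist}
If a Borel set $B$ is dense and codense in a compact interval $I$, then it has a type on some subinterval.
\end{Lem}
\begin{proof}
By the Baire property, we can shrink $I$ and pass to the complement so that $B\cap I$ is meager. Let $q\colon2^\omega\to I$ be the surjection given by binary expansions and let $C=q^{-1}(B)$. Since each $q([s])$ is an interval, $C$ is meager and dense. We have $C_t\leq C_s$ whenever $s\subseteq t$. By Fact \ref{Wadge facts}(b), we can thus shrink $I$ again so that $C_t\equiv C$ for all $t$. Let $\Gamma$ be the Wadge class of $C$. It is non-selfdual by Fact \ref{Wadge facts}(c), and it differs from $\{\emptyset\}$.

\begin{Claim*}
$\Gamma$ is basic.
\end{Claim*}
\begin{proof}
Suppose that $A$ is a union as in Definition \ref{def basic}. Then $A$ is covered by closed sets $Q_0,Q_1,\dots$ such that $A$ agrees on each $Q_k$ with a set $S_k\in\Gamma$. Cover $C$ by closed nowhere dense sets $N_0,N_1,\dots$. We describe how to write the value of a reduction of $A$ to $C$ while reading an input $x$.

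Stage $k$ begins with a finite output $t_k$, where $t_0$ is empty. Since $C_{t_k}\equiv C$, there is a reduction $g\colon2^\omega\to[t_k]$ of $S_k$ to $C$, which we fix for each pair $(k,t_k)$. We write longer and longer initial segments of $g(x)$ for as long as the part of $x$ read so far has an extension in $Q_k$. If this ceases to hold, we properly extend the output to some $t_{k+1}$ with $[t_{k+1}]\cap N_k=\emptyset$ and begin stage $k+1$.

This defines a continuous function. If $k$ is least with $x\in Q_k$, then stage $k$ never ends, and the output is in $C$ if and only if $x\in S_k$. If there is no such $k$, then $x\notin A$ and the output avoids all $N_k$.
\end{proof}

We have $B\cap I\in\Gamma(I)$ by Lemma \ref{classes}(b). Any compact interval $S\subseteq I$ contains some $q([t])$. Thus $B\cap S\in\check\Gamma(S)$ would imply $C\equiv C_t\in\check\Gamma$, which is impossible.
\end{proof}

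\begin{Lem}\label{types preserved}
Suppose that $I$ is a compact interval, $B$ is Borel and $f\colon I\to\RR$ is a nowhere constant reduction of $A\subseteq I$ to $B$.
\begin{enumerate}
\item If $B$ has type $\tau$ on $f(I)$, then $A$ has type $\tau$ on $I$.
\item If $A$ has type $\tau$ on $I$, then $B$ has type $\tau$ on some subinterval of $f(I)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), we can assume that $\tau=\Gamma$. Since $f$ maps intervals onto intervals, preimages of closed nowhere dense sets are nowhere dense. Hence $A$ is meager, and clearly $A\in\Gamma(I)$. If $A\cap S\in\check\Gamma(S)$ for a compact interval $S$, then $B\cap f(S)\in\check\Gamma(f(S))$ by Lemma \ref{classes}(b), a contradiction.

For (b), note that $f(I)$ contains no monochromatic interval, since $I$ does not. By Lemma \ref{types exist}, $B$ has some type on a subinterval of $f(I)$. Some subinterval of $I$ is mapped into it, so this type is $\tau$ by (a).
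\end{proof}

We now extend this analysis to a non-trivial set $A\subseteq\RR$ that satisfies (I). The connected components of $A$ and of its complement are called the \emph{blocks} of $A$. By (I), they are closed and $\partial A$ has no isolated points. Let $\pi_A\colon\RR\to\RR$ be the distribution function of a finite atomless measure with support $\partial A$. This is a continuous increasing function whose nonempty fibers are exactly the blocks. Any function with these properties would serve equally well. We write
$$J_A=\pi_A(\RR),\qquad A'=\pi_A(A),\qquad D_A=\{y\in J_A\mid \pi_A^{-1}(\{y\})\text{ is an interval}\}.$$
Then $A=\pi_A^{-1}(A')$, and $A'$ is dense and codense in the interval $J_A$. If $A$ is Borel, then so is $A'$, since $\pi_A$ has a monotone right inverse. The set $D_A$ is countable, and we call its elements \emph{marked}. We say that a point or a block lies \emph{over} its image under $\pi_A$.

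\begin{Lem}\label{quotient}
Suppose that $A,B\subseteq\RR$ are non-trivial sets with (I) and $f$ reduces $A$ to $B$. Then there is a nowhere constant reduction $f'\colon J_A\to J_B$ of $A'$ to $B'$ with $f'\circ\pi_A=\pi_B\circ f$. If $y\in D_B$ lies strictly between $f'(a)$ and $f'(b)$, then $y=f'(x)$ for some $x\in D_A$ strictly between $a$ and $b$.
\end{Lem}
\begin{proof}
Each block of $A$ is mapped into a block of $B$, so $f'$ is well-defined. It is continuous since $\pi_A$ is a quotient map, and nowhere constant since $A'$ is dense and codense. For the last statement, $f$ maps some open interval between the blocks over $a$ and $b$ into the interior of the block over $y$. This interval is monochromatic and hence lies over a marked point.
\end{proof}

\section{A universal set with marked points}

By Lemma \ref{quotient}, a reduction can pass through a marked point only at a marked point. A minimal set must therefore accommodate any countable set of marks, although it has only countably many marks itself. The next lemma shows that this is possible without leaving the class $\Gamma$.

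Fix a basic class $\Gamma$ with its set $\Phi$. Let $W\subseteq2^\omega$ be a countable set such that $W\cap\Phi$ is dense in $\Phi$ and $W\setminus\Phi$ is dense in $2^\omega\setminus\Phi$. Consider the space
$$Z=\prod_{n\in\omega}\bigl(\{-1,0,1\}\times2^n\bigr),$$
where $2^n$ is the set of binary sequences of length $n$. Both the factors and the product are ordered lexicographically. Then $Z$ is homeomorphic to any Cantor subset of $\RR$ by an increasing map. For $z=\langle(a_n,b_n)\mid n\in\omega\rangle\in Z$, let $w(z)$ be the set of $i$ such that $b_n(i)=1$ for all but finitely many $n$. We define
\begin{align*}
U&=\{z\in Z\mid w(z)\in\Phi\},\\
E&=\{z\in Z\mid\text{for some }w\in W,\ (a_n,b_n)=(0,w\res n)\text{ for all but finitely many }n\}.
\end{align*}
Then $U\in\Gamma(Z)$, and $E$ is a countable set that meets both $U$ and its complement.

\begin{Lem}\label{universal}
Suppose that $L\subseteq\RR$ is compact and nowhere dense, $C\in\Gamma(L)$ and $D\subseteq L$ is countable. Then there is a strictly increasing reduction $e\colon L\to Z$ of $C$ to $U$ with $e(D)\subseteq E$. There is also a strictly decreasing one.
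\end{Lem}
\begin{proof}
The second statement follows from the first by reflecting $L$. Let $C=\Phi(\vec F)$ and let $d_0,d_1,\dots$ be a finite or infinite injective enumeration of $D$. For each $m$, choose $w_m\in W$ that agrees with the pattern of $d_m$ below $m$ and is in $\Phi$ if and only if $d_m\in C$. We change the sets $F_i$ on $D$ so that the pattern of each $d_m$ becomes $w_m$. This does not affect $C$. Moreover, $F_i$ is changed only at points $d_m$ with $m\leq i$, so it remains $F_\sigma$.

Begin with an interval that contains $L$ and has end points outside of $L$. Repeatedly cut each interval in two at a point of its middle third that is not in $L$. For $x\in L$, let $P_n(x)$ be the trace on $L$ of the interval at level $n$ that contains $x$. These \emph{pieces} are clopen in $L$, and their diameters converge to $0$. We will define $e(x)=\langle(a_n(x),b_n(x))\mid n\in\omega\rangle$ so that the $n$-th entry depends only on the piece at level $n+1$. Thus $e$ will be continuous.

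The \emph{leader} of a piece that meets $D$ is its element $d_m$ with the least index. Of the two halves of a piece, we give the label $0$ to the one that contains the leader, or to the left one if there is no leader. The other half gets the label $-1$ if it is on the left and $1$ if it is on the right. Let $a_n(x)$ be the label of $P_{n+1}(x)$. Then $x\mapsto\langle a_n(x)\mid n\in\omega\rangle$ is strictly increasing, and so is $e$. Since $d_m$ is the leader of $P_n(d_m)$ for large $n$, the sequence $\langle a_n(d_m)\mid n\in\omega\rangle$ is eventually $0$.

For each $i$, we now choose closed sets $R_{i,r}$ for $r\in\omega$. Let $R_{i,2m}=\{d_m\}$, or $\emptyset$ if $d_m$ is undefined. Choose the sets $R_{i,2k+1}$ so that their union is $F_i$ and they are empty for $k<i$. For a piece $P$, let $r_i(P)$ be the least $r$ such that $P$ meets $R_{i,r}$, and $\infty$ if there is none. For $i<n$, let $b_n(x)(i)=1$ if and only if $r_i(P_n(x))$ and $r_i(P_{n+1}(x))$ have the same finite value $r$ and $R_{i,r}\subseteq F_i$.

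If $x\in F_i\cup D$, then $r_i(P_n(x))$ is eventually equal to the least $r$ with $x\in R_{i,r}$. For this $r$, we have $R_{i,r}\subseteq F_i$ if and only if $x\in F_i$. Hence $b_n(x)(i)$ is eventually constant, with value $1$ exactly if $x\in F_i$. If $x\notin F_i\cup D$, then $r_i(P_n(x))$ converges to $\infty$, so $b_n(x)(i)=0$ infinitely often. Therefore $w(e(x))$ is the pattern of $x$, and $e$ reduces $C$ to $U$.

Finally, suppose that $n$ is so large that $d_m$ is the leader of $P_n(d_m)$. For all $i\geq m$, the sets $R_{i,2k+1}$ with $k<m$ are empty, so $r_i(P_n(d_m))=r_i(P_{n+1}(d_m))=2m$. Hence $b_n(d_m)(i)=w_m(i)$ whenever $m\leq i<n$. For the finitely many $i<m$, the same equation holds for large $n$ by the previous paragraph. Thus $e(d_m)\in E$.
\end{proof}

\begin{Def}\label{def M}
Choose pairwise disjoint Cantor sets $Z_j\subseteq\RR$ for $j\in\omega$ such that every interval contains one of them, and increasing homeomorphisms $\varphi_j\colon Z\to Z_j$. Let
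$$Q_\Gamma=\bigcup_j\varphi_j(U),\qquad E_\Gamma=\bigcup_j\varphi_j(E).$$
Let $\pi\colon\RR\to\RR$ be a continuous increasing surjection such that $\pi^{-1}(\{y\})$ is an interval exactly for $y\in E_\Gamma$. We define $M_\Gamma=\pi^{-1}(Q_\Gamma)$.
\end{Def}

The set $Q_\Gamma$ has type $\Gamma$ on every compact interval $I$. Indeed, it is meager and $Q_\Gamma\cap I\in\Gamma(I)$ by Lemma \ref{classes}(a). Every set in $\Gamma(2^\omega)$ is reducible to $Q_\Gamma\cap I$ by Lemma \ref{universal}, so $Q_\Gamma\cap I\notin\check\Gamma(I)$. In particular, $Q_\Gamma$ is dense and codense. Hence $M_\Gamma$ satisfies (I), its blocks are the fibers of $\pi$, and we can take $M_\Gamma'=Q_\Gamma$ and $D_{M_\Gamma}=E_\Gamma$.

\section{Constructing reductions}

All remaining constructions of continuous reductions on $\RR$ are instances of the next lemma. Its first condition provides maps from the domain to the target. Its second condition provides maps in the opposite direction, which control how the reduction passes through the target.

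\begin{Lem}\label{reduction}
Suppose that $A,B\subseteq\RR$ are non-trivial sets with (I) and $I$ is a compact interval in the interior of $J_B$. Suppose that $K_n\subseteq J_A$ and $L_n\subseteq I$ are compact nowhere dense sets with $A'\subseteq\bigcup_nK_n$ and $(B'\cup D_B)\cap I\subseteq\bigcup_nL_n$, and that the following conditions hold for all $n$.
\begin{enumerate}
\item[(F)] For each open interval $T\subseteq I$, there is a reduction $g\colon K_n\to\partial B\cap\pi_B^{-1}(T)$ of $A'\cap K_n$ to $B$.
\item[(B)] For each open interval $H\subseteq J_A$, there are both a strictly increasing and a strictly decreasing reduction $e\colon L_n\to H$ of $B'\cap L_n$ to $A'$ with $e(D_B\cap L_n)\subseteq D_A$.
\end{enumerate}
Then $A\leq B$. If moreover $\pi_A=\pi_B=\mathrm{id}$ and the maps in (F) can be chosen strictly increasing, then some increasing homeomorphism from $\RR$ onto the interior of $I$ reduces $A$ to $B$.
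\end{Lem}
\begin{proof}
We extend the domain to the compact space $[-\infty,\infty]$. Each of the points $\pm\infty$ is added to the adjacent unbounded block of $A$, if there is one. Otherwise it forms a new block of arbitrary color.

A block of $A$ is \emph{free} if it lies over $J_A\setminus\bigcup_nK_n$. A point of the target is \emph{free} if it lies over $I\setminus\bigcup_nL_n$. Free blocks are disjoint from $A$. A free point is not in $B$ and forms a block on its own, so it is in $\partial B$. By the Baire category theorem, there are free blocks over every interval in $J_A$ and free points over every interval in $I$. A \emph{window} is a set $\pi_B^{-1}(T)$ for an open interval $T\subseteq I$. Note that the open interval between any two free points is a window.

An \emph{approximation} is a pair $(P,h)$ with the following properties.
\begin{itemize}
\item $P$ is a closed union of blocks of $A$ that contains $\pm\infty$.
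\item $h\colon P\to\RR$ is a reduction of $A\cap P$ to $B$.
\item For each \emph{gap} of $P$, that is, each component $G=(c,d)$ of its complement, the open interval $T_G$ with end points $h(c)$ and $h(d)$ is a window.
\end{itemize}
Let $P_0$ be the union of the first and the last block. Choose $y<y'$ in $I$ with the colors of these blocks. Let $h_0$ map the first block to the largest point over $y$ and the last block to the least point over $y'$.

We will extend approximations gap by gap. Inside each gap $G$, we add blocks and assign values in $T_G$ such that on $\cl(G)$, the domain remains closed and the function continuous. Then the entire domain is closed. The entire function is continuous as well, since $h$ is uniformly continuous and hence for each $\epsilon>0$, only finitely many $T_G$ are longer than $\epsilon$. We use three kinds of extensions of a gap $G=(c,d)$.

\begin{Step}
Choose an increasing $\ZZ$-indexed sequence of free blocks in $G$ that converges to $c$ and $d$ at its ends. Map these blocks to a strictly monotone sequence of free points in $T_G$ that converges to $h(c)$ and $h(d)$, respectively.
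\end{Step}

After this step, every gap $G$ is bounded by free blocks and $T_G$ is bounded by free points. Hence the sets $K_n\cap\pi_A(G)$ and $L_n\cap\pi_B(T_G)$ are compact for all $n$. The other two steps are only applied in this situation.

\begin{Step}
Given $n$, take $g$ as in (F) for $T=\pi_B(T_G)$. Add all blocks over $K_n\cap\pi_A(G)$ and let $h=g\circ\pi_A$ on them. The resulting gaps $(c',d')\subseteq G$ need not have windows, so we repair each of them as follows.

The value $h(c')$ is either an element of $\partial B\cap T_G$ or a free end point of $T_G$. In both cases it is an end point of its block. Thus there are free points $y\in T_G$ arbitrarily close to $h(c')$ such that the open interval between $h(c')$ and $y$ is a window. Choose such a point $y$ at distance less than $d'-c'$ from $h(c')$, and choose $y'\neq y$ in the same way for $h(d')$. Add two free blocks in $(c',d')$, and map the lower one to $y$ and the upper one to $y'$. The three new gaps have windows, and the bound on the distances preserves continuity.
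\end{Step}

\begin{Step}
Given $n$, let $L=L_n\cap\pi_B(T_G)$. Take $e$ as in (B) for $H=\pi_A(G)$, increasing if $h(c)<h(d)$ and decreasing otherwise. For each $y\in L$, add the block over $e(y)$ and map it onto the block over $y$ by an affine function. This function is constant if the latter block is a singleton and has the same direction as $e$ otherwise. This is possible since $e$ maps marked points to marked points.

If a strictly monotone sequence of the added blocks converges to an end point of another one, then their images converge to the corresponding end point of its image, since $e$ is a monotone homeomorphism onto its range. Hence $h$ remains continuous. The new gaps correspond to the components of $\pi_B(T_G)\setminus L$, and their windows are the preimages of these components.
\end{Step}

We obtain $(P_{k+1},h_{k+1})$ from $(P_k,h_k)$ by applying Step 1 to all gaps. We then apply Step 2 for $n$ to all new gaps if $k=2n$, and Step 3 for $n$ if $k=2n+1$. The following facts are immediate from the construction.
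\begin{enumerate}
\item For each gap $G^\star$ of $P_{k+1}$, there is a gap $G$ of $P_k$ with $\cl(G^\star)\subseteq G$ and $\cl(T_{G^\star})\subseteq T_G$.
\item $P_{2n+1}$ contains all blocks over $K_n$.
\item No window of a gap of $P_{2n+2}$ contains a point over $L_n$.
\end{enumerate}

Let $f$ agree with $h_k$ on each $P_k$. Any remaining point $x$ lies in a gap $G_k$ of $P_k$ for each $k$, and $x\notin A$ by (b). By (a), the set $\bigcap_kT_{G_k}$ is nonempty, compact and convex. By (c), it consists of free points. Since free points are singleton blocks, it contains no interval. Let $f(x)$ be its unique element. Then $f(x)\notin B$, so $f^{-1}(B)=A$. Moreover, $f(G)\subseteq T_G$ for every gap $G$ of every $P_k$.

\begin{Claim*}
$f$ is continuous.
\end{Claim*}
\begin{proof}
If $x$ is in no $P_k$, then the neighborhoods $G_k$ of $x$ are mapped into the intervals $T_{G_k}$, which shrink to $f(x)$. If $x\in P_k$, then $x$ is not an end point of a gap of $P_{k+1}$ by (a). Hence any point close to $x$ either is in $P_{k+1}$ or lies in a gap of $P_{k+1}$ with both end points close to $x$. In the latter case, its image lies between the images of these end points. So continuity of $f$ at $x$ follows from that of $h_{k+1}$.
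\end{proof}

For the last statement of the lemma, give $\pm\infty$ the colors of the end points of $I$ and let $h_0$ map them to these end points. Every open interval in $I$ is now a window, so the repairs in Step 2 can be omitted. Then all $h_k$ are strictly increasing. Since $\bigcup_kP_k$ contains the dense set $A$, the function $f$ is strictly increasing as well.
\end{proof}

\section{The minimal sets}

We can now say exactly when $M_\Gamma$ is reducible to a set with (I).

\begin{Thm}\label{criterion}
Suppose that $\Gamma$ is basic and $B\subseteq\RR$ is a non-trivial Borel set with (I). Then $M_\Gamma\leq B$ if and only if $B'$ has type $\Gamma$ on some interval.
\end{Thm}
\begin{proof}
If $M_\Gamma\leq B$, then $B'$ has type $\Gamma$ on some interval by Lemmas \ref{quotient} and \ref{types preserved}(b).

Conversely, suppose that $B'$ has type $\Gamma$ on $I$. We can assume that $I$ lies in the interior of $J_B$. We apply Lemma \ref{reduction} to $A=M_\Gamma$ with $K_n=Z_n$ and with any compact nowhere dense sets $L_n\subseteq I$ that cover the meager set $(B'\cup D_B)\cap I$.

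To verify (F), take a compact interval $S\subseteq T$ and let $X=\partial B\cap\pi_B^{-1}(S)$. The end points of each block over $S$ are in $\partial B$, so $\pi_B$ maps the compact set $X$ onto $S$. Since $B'\cap S\notin\check\Gamma(S)$, Lemma \ref{classes}(b) shows that $B\cap X\notin\check\Gamma(X)$. By Lemma \ref{classes}(c), the set $Q_\Gamma\cap Z_n\in\Gamma(Z_n)$ is reducible to $B\cap X$.

To verify (B), pick $j$ with $Z_j\subseteq H$. Apply Lemma \ref{universal} to $L_n$, $B'\cap L_n$ and $D_B\cap L_n$, and compose the resulting maps with $\varphi_j$.
\end{proof}

\begin{Thm}\label{classification}
Every non-trivial Borel subset of $\RR$ lies above a minimal set. The following is a list without repetitions of the minimal Borel degrees: the non-trivial open sets, the non-trivial closed sets, and the degrees of $M_\Gamma$ and $\RR\setminus M_\Gamma$ for all basic classes $\Gamma$. In particular, there are exactly $\aleph_1$ of them.
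\end{Thm}
\begin{proof}
Suppose first that $C\leq M_\Gamma$ is non-trivial. Then $C$ satisfies (I), and by Lemmas \ref{quotient} and \ref{types preserved}(a), $C'$ has type $\Gamma$ on every compact interval in $J_C$. Hence $M_\Gamma\leq C$ by Theorem \ref{criterion}. So $M_\Gamma$ is minimal, and so is its complement.

Now let $B$ be any non-trivial Borel set. If (I) fails for $B$, then a non-trivial open or closed set is reducible to $B$ by Fact \ref{condition I}. Otherwise $B'$ has a type $\Gamma$ or $-\Gamma$ on some interval by Lemma \ref{types exist}. Then $M_\Gamma$ or its complement is reducible to $B$ by Theorem \ref{criterion}. So every non-trivial Borel set lies above a degree in the list, and therefore the list is complete.

The open and the closed degree differ since $\RR$ is connected. They differ from the other degrees since they fail (I). The other degrees are pairwise distinct by Theorem \ref{criterion} and the uniqueness of types. Finally, there are $\aleph_1$ Borel Wadge classes \cite{Wadge}, and $\bS^0_\alpha$ is basic whenever $2\leq\alpha<\omega_1$.
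\end{proof}

For instance, $M_{\bS^0_\alpha}$ is a minimal set in $\bS^0_\alpha\setminus\bP^0_\alpha$ for each countable $\alpha\geq2$, and the four previously known minimal degrees are the only ones that consist of $F_\sigma$ or $G_\delta$ sets.

\begin{Rem}
Some definability assumption is necessary. By a recursion of length $2^{\aleph_0}$, we can construct a set $A$ such that no Borel function $\psi\colon J\to\RR$ without fixed points on an interval $J$ preserves colors: at each stage, choose $x\in J$ whose color is undecided and make the colors of $x$ and $\psi(x)$ differ. In particular, no interval is monochromatic.

No minimal set lies below $A$. To see this, suppose that $C=f^{-1}(A)$ is non-trivial. Choose an interval $J$ in the range of $f$ and a compact interval $I$ such that $f(I)$ is an interval disjoint from $J$. Let $r\colon\RR\to I$ be a retraction and let $s\colon J\to\RR$ be a Borel right inverse of $f$. Then $r^{-1}(C)$ is a non-trivial set below $C$. If some $g$ reduced $C$ to $r^{-1}(C)$, then $f\circ r\circ g\circ s$ would contradict the choice of $A$.
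\end{Rem}

Lemma \ref{reduction} also gives access to the next level of the well-founded part. For the rest of this section, let $\Gamma=\bS^0_2$ and $M=M_\Gamma$. Define $N$ in the same way as $M$, but with $E_\Gamma\cap Q_\Gamma$ as the set of marked points. Thus $N$ is an $F_\sigma$ set with (I), $N'=Q_\Gamma$ and $D_N=E_\Gamma\cap Q_\Gamma$.

\begin{Thm}\label{cover}
We have $M<N\leq\QQ$, and every non-trivial set below $N$ is equivalent to $M$ or to $N$.
\end{Thm}
\begin{proof}
If $A$ and $B$ are non-trivial $F_\sigma$ sets with (I), then $A'$ and $B'$ are $F_\sigma$ and codense. In Lemma \ref{reduction}, we can therefore choose each $K_n$ as a subset of $A'$, and each $L_n$ as a subset of $B'$ or as a singleton in $D_B\setminus B'$. Then (F) is witnessed by constant maps, so only (B) has to be checked. For $B=\QQ$, there are no marked points and the $L_n$ can be taken to be singletons, so (B) holds. This reproves the result of \cite{IST} that all such sets $A$ are reducible to $\QQ$. In particular, $N\leq\QQ$.

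As in the proof of Theorem \ref{classification}, $M$ is reducible to every non-trivial set below $N$. Since $D_M\setminus M'$ is dense and $D_N\setminus N'$ is empty, Lemma \ref{quotient} shows that $N\not\leq M$. Now suppose that $f$ reduces a non-trivial set $C$ to $N$.

Assume first that $D_C\cap I\subseteq C'$ for some compact interval $I$ in the interior of $J_C$. Consider Lemma \ref{reduction} for $A=N$ and $B=C$. All $L_n$ are subsets of $C'$, so the maps from Lemma \ref{universal} send their marked points to $E_\Gamma\cap Q_\Gamma$. Hence (B) holds and $N\leq C$.

Otherwise $D_C\setminus C'$ is dense in $J_C$. We show that $C\leq M$ by checking (B) for $A=C$ and $B=M$. Density takes care of the singletons outside of $M'$. For the other sets $L_n$, call a nonempty set \emph{two-sided} if each of its elements is a limit of the set from both sides.

\begin{Claim*}
Every open interval $H\subseteq J_C$ contains a two-sided set $S\subseteq D_C$ with $\cl(S)\subseteq C'\cap H$.
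\end{Claim*}
\begin{proof}
Take $a<b$ in $H$ with $f'(a)\neq f'(b)$. Apply Lemma \ref{universal} to a Cantor set $L$, its subset $L$ and a countable two-sided subset. This yields a two-sided set $S_0\subseteq D_N$ strictly between $f'(a)$ and $f'(b)$ with $\cl(S_0)\subseteq N'$. Let $S$ be the set of $x\in D_C\cap(a,b)$ with $f'(x)\in S_0$. Then $\cl(S)\subseteq C'\cap H$, and $S$ is nonempty by Lemma \ref{quotient}. Arbitrarily close to any $x\in S$ and on either side, there are points $x'$ with $f'(x')\neq f'(x)$. Some element of $S_0$ lies strictly between these two values. By Lemma \ref{quotient}, some element of $S$ lies strictly between $x$ and $x'$.
\end{proof}

For $t\in\{-1,0,1\}^{<\omega}$, recursively choose points $s_t\in S$ and compact intervals $I_t$ of length at most $2^{-|t|}$ with $s_t$ in their interior. We require that $s_{t{}^\smallfrown0}=s_t$ and that the three intervals $I_{t{}^\smallfrown a}$ are disjoint subsets of $I_t$ in the order of $a$. This defines a continuous strictly increasing map $\{-1,0,1\}^\omega\to\cl(S)$ that sends eventually zero sequences into $S$. Composing it with the map $x\mapsto\langle a_k(x)\mid k\in\omega\rangle$ from the proof of Lemma \ref{universal}, for $L_n$ or its reflection, gives the maps required in (B).
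\end{proof}

\section{Gaps and the first-order theory}

Throughout this section, $X$ is a path-connected metrizable space with more than one point. Then $X$ contains an arc, which is a retract of $X$ by the Tietze extension theorem. Hence every subset of a compact interval is equivalent to a subset of $X$.

\begin{Thm}\label{path connected}
Every non-trivial Borel subset of $X$ lies above a minimal subset of $X$. Equivalence of sets defines a bijection between the minimal Borel degrees of $X$ and those of $\RR$.
\end{Thm}
\begin{proof}
Any non-trivial set $C\subseteq X$ has a non-trivial preimage under some continuous map $\RR\to X$. If $C$ is Borel, it thus lies above a minimal subset of $\RR$ by Theorem \ref{classification}. For the same reason, if $C\leq M$ for a minimal set $M\subseteq\RR$, then $M\leq C$. Applied to compact intervals in place of $X$, this shows that $M$ is equivalent to any of its non-trivial restrictions to a compact interval, and hence to a subset of $X$. These three statements imply the theorem.
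\end{proof}

We identify the minimal Borel degrees of $X$ and $\RR$ and call them \emph{atoms}. Let $\at(C)$ be the set of atoms below a set or a degree $C$. Each atom $p$ has a representative $R_p\subseteq\RR$ such that both colors are unbounded in both directions, for instance a non-trivial preimage of any representative under a periodic function. Let $I_n=(2^{-n-1},2^{-n})$ and fix a homeomorphism $\psi\colon\RR\to I_0$. For a sequence $w=\langle p_n\mid n\in\omega\rangle$ of atoms, let
$$A_w=\bigcup_{n\in\omega}2^{-n}\cdot\psi(R_{p_n}),$$
considered as a subset of $[0,1]$.

\begin{Lem}\label{words}
Suppose that $Y$ is path-connected and $f\colon Y\to[0,1]$ reduces $C$ to $A_w$. Let $V$ be the set of $n$ such that $f(Y)\cap I_n$ is not monochromatic. Then $V$ is a convex subset of $\omega$ and $\at(C)=\{p_n\mid n\in V\}$.
\end{Lem}
\begin{proof}
The set $V$ is convex since $f(Y)$ is. If $n\in V$, there is a path in $Y$ that is mapped into $I_n$ and whose end points have different colors. The preimage of $C$ under this path is non-trivial and reducible to $R_{p_n}$. Hence $R_{p_n}$ is reducible to it, and thus to $C$.

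Conversely, suppose that $g$ reduces $R_p$ to $C$. The range of $f\circ g$ is an interval that is not monochromatic. Since both colors accumulate at both ends of each $I_n$, its intersection with some $I_n$ is not monochromatic. Then $n\in V$. By the first part for $f\circ g$, we have $p_n\leq p$ and therefore $p_n=p$.
\end{proof}

Note that every nonempty convex set $V\subseteq\omega$ arises in this way, by restricting $A_w$ to the compact interval $\cl(\bigcup_{n\in V}I_n)$.

\begin{Thm}\label{gap}
There are degrees $a_0<a_1<\dots<b_1<b_0$ of Borel subsets of $X$ such that no degree lies above all $a_n$ and below all $b_m$.
\end{Thm}
\begin{proof}
Choose distinct atoms $s_0,s_1,\dots$ and $t_0,t_1,\dots$. Let $u_n$ be the word $t_0\dots t_n$ and let $w=u_0s_0u_1s_1\dots$. Let $a_n$ and $b_m$ be the degrees of the restrictions of $A_w$ to the compact intervals occupied by $u_n$ and by the tail $u_ms_mu_{m+1}\dots$, respectively. Inclusions and rescalings show that $a_n\leq a_{n+1}$, $b_{m+1}\leq b_m$ and $a_n\leq b_m$. These inequalities are strict by Lemma \ref{words}.

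If $c$ lies below all $b_m$, then no $s_j$ is below $c$. Hence the convex set $V$ given by a reduction of $c$ to $A_w$ contains no position of any $s_j$, so it is finite. Thus $\at(c)$ is finite, and $c$ cannot lie above all $a_n$.
\end{proof}

\begin{Thm}\label{theory}
True second-order arithmetic is one-one reducible to the first-order theory of the poset of Wadge degrees of Borel subsets of $X$. For $X=\RR^n$, the two theories are computably isomorphic.
\end{Thm}
\begin{proof}
The degrees of $\emptyset$ and $X$ are the two minimal elements of the poset, and the atoms are the minimal elements of the remainder. Hence the relation $p\in\at(c)$ is definable. By Lemma \ref{words}, every countable set of atoms is of the form $\at(c)$.

For a degree $a$ and distinct atoms $p$ and $q$, let $p\sim_aq$ if there is some $c\leq a$ with $\at(c)=\{p,q\}$. Suppose that $H$ is a graph with at least one edge whose vertices form a countable set of atoms. Choose an atom $s$ that is not a vertex. Let $w$ be an infinite concatenation of words $pqs$ in which $\{p,q\}$ runs through the edges of $H$, and let $a$ be the degree of $A_w$. By Lemma \ref{words} and the remark following it, two vertices satisfy $p\sim_aq$ if and only if they occur next to each other in $w$. Hence $H=(\at(b),\sim_a)$ for suitable $a$ and $b$.

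Fix formulas that define a copy of $(\omega,+,\cdot)$ on a set of vertices of some countable graph (see \cite[Section 5.5]{Hodges}). Call a pair $(a,b)$ \emph{correct} if the following holds: in the graph $(\at(b),\sim_a)$, these formulas define a model of the finitely many axioms of $\mathsf{PA}^-$, in which every nonempty subset of the form $\at(c)$ has a least element. This is a first-order property of $(a,b)$, and correct pairs exist. The model given by a correct pair has no infinite descending sequence, so it is standard, and all of its subsets are of the form $\at(c)$. Hence a sentence of second-order arithmetic is true if and only if it holds in the model given by some correct pair, with set quantifiers ranging over its subsets of the form $\at(c)$.

Conversely, Borel subsets of $\RR^n$ and continuous self-maps of $\RR^n$ are coded by reals, and reducibility is definable in the codes in second-order arithmetic. The last statement now follows from Myhill's isomorphism theorem.
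\end{proof}

\section{Piecewise continuous functions}

A basic class $\Gamma$, and likewise the types $\pm\Gamma$, are called \emph{large} if some set in $\Gamma$ is not a finite Boolean combination of $F_\sigma$ sets. We first show that a large type determines a set up to a homeomorphism of the line. This is an order-preserving analogue of Steel's theorem \cite[Theorem 2]{Steel}. The proof of the next lemma adapts the argument of Harrington used there; for related work on order embeddings of Borel sets, see \cite{LSR}.

\begin{Lem}\label{increasing}
Suppose that $\Gamma$ is large and $B$ has type $\Gamma$ on $I$. Then every $C\in\Gamma(2^\omega)$ has a reduction $2^\omega\to I$ to $B$ that is strictly increasing for the lexicographic order.
\end{Lem}
\begin{proof}
Take $\Lambda$ for $\Gamma$ as in Fact \ref{Wadge facts}(d). Then $\Lambda$ contains all finite Boolean combinations of open sets. Otherwise it would consist of such sets by Fact \ref{Wadge facts}(a), and $\Gamma$ would not be large. A non-selfdual Wadge class with this property is closed under unions with open sets and intersections with closed sets (\cite[Lemma 3.6]{AHN}, \cite[Lemma 12.3]{CMM1}; for Borel classes, Borel determinacy suffices). As in the proof of Lemma \ref{normal Phi}, countably many $F_\sigma$ sets are preimages of open sets under a single $\bS^0_2$-measurable function. Hence $\Gamma$ is closed under unions with $F_\sigma$ sets and intersections with $G_\delta$ sets.

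Let $Y=\{0,1,+,-\}^\omega$. On the $G_\delta$ set of sequences with infinitely many entries in $\{0,1\}$, let $\varphi$ be the continuous function that deletes all other entries. Let $C^\star$ be the union of $\varphi^{-1}(C)$ and the set of sequences that are eventually $+$. Then $C^\star\in\Gamma(Y)$, so there is a reduction $g\colon Y\to I$ of $C^\star$ to $B$.

We define finite sequences $y_s$ for $s\in2^{<\omega}$, beginning with the empty sequence. The extensions of $y_s$ by infinitely many $+$ and by infinitely many $-$ have different colors and hence different images. For large $k$, the neighborhoods given by $y_s{}^\smallfrown{+}^k$ and $y_s{}^\smallfrown{-}^k$ are thus mapped into disjoint intervals. Append $0$ to the sequence with the lower image and $1$ to the other one to obtain $y_{s{}^\smallfrown0}$ and $y_{s{}^\smallfrown1}$. Then $x\mapsto g(\bigcup_ny_{x\res n})$ is as required.
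\end{proof}

\begin{Thm}\label{normal form}
If $\Gamma$ is large and $B$ has type $\Gamma$ on $I$, then some increasing homeomorphism from $\RR$ onto the interior of $I$ reduces $Q_\Gamma$ to $B$.
\end{Thm}
\begin{proof}
We can assume that $B$ agrees with $\QQ$ outside of $I$. Then all blocks of $Q_\Gamma$ and $B$ are singletons. Apply the last statement of Lemma \ref{reduction} with $K_n=Z_n$. Condition (F) holds with strictly increasing maps by Lemma \ref{increasing}, and (B) holds by Lemma \ref{universal}.
\end{proof}

A function is \emph{piecewise continuous} if its domain is a countable union of closed sets on which it is continuous. For Polish spaces, these are exactly the functions under which preimages of $F_\sigma$ sets are $F_\sigma$ \cite{JR}. We write $\leq_2$ for reducibility by such functions. On the Baire space, the Borel $\leq_2$-degrees are well-founded and linear up to complements \cite{Andretta}.

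Fix an open continuous surjection $\rho\colon\omega^\omega\to\RR$. By Michael's zero-dimensional selection theorem, every continuous function from a zero-dimensional Polish space to $\RR$ factors continuously through $\rho$. Pulling back along such a map is the idea behind Pequignot's hierarchy \cite{Pequignot}. For a Borel set $A\subseteq\RR$, let $d(A)$ be the $\leq_2$-degree of $\rho^{-1}(A)$. Let $\tp(A)$ be the set of types that $A$ itself has on some interval. This set is countable, since it suffices to consider rational intervals.

\begin{Thm}\label{piecewise}
Suppose that $A$ and $B$ are Borel subsets of $\RR$. If $A\leq_2B$, then $d(A)\leq d(B)$ and $\tp(A)\subseteq\tp(B)$. The converse holds if all types in $\tp(A)$ are large.
\end{Thm}
\begin{proof}
Suppose that $f$ witnesses $A\leq_2B$. A countable closed cover of $\omega^\omega$ can be refined to a countable closed partition. So $\omega^\omega$ is partitioned into countably many closed sets on which $f\circ\rho$ is continuous. Factoring these restrictions through $\rho$ shows that $d(A)\leq d(B)$. If $A$ has type $\tau$ on $I$, then $f$ is continuous on a compact subinterval by the Baire category theorem. It is nowhere constant there, since $A$ is dense and codense. Hence $\tau\in\tp(B)$ by Lemma \ref{types preserved}(b).

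For the converse, take a maximal disjoint family of open intervals each of which is monochromatic for $A$ or is the interior of an interval on which $A$ has a type. Its union $O$ is dense by Lemma \ref{types exist}. We map each monochromatic member to a point of the same color, which exists since $d(A)\leq d(B)$. On each other member, $A$ has a large type that also occurs for $B$. Two applications of Theorem \ref{normal form} give a reduction of $A$ to $B$ on this interval.

The closed set $F=\RR\setminus O$ is zero-dimensional, so there is a continuous $\lambda\colon F\to\omega^\omega$ with $\rho\circ\lambda=\mathrm{id}$. If $g$ witnesses that $d(A)\leq d(B)$, then we use $\rho\circ g\circ\lambda$ on $F$. Since open intervals are $F_\sigma$, these maps combine to a piecewise continuous reduction.
\end{proof}

The restriction to large types cannot be dropped. Both $\QQ$ and $Q_{\bS^0_2}$ have type $\bS^0_2$ on all intervals, and their preimages under $\rho$ are $\bS^0_2$-complete. However, $\QQ\not\leq_2Q_{\bS^0_2}$, since a reduction would be continuous and non-constant on some interval, while $Q_{\bS^0_2}$ is uncountable in every interval.

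\begin{Cor}
The poset of countable subsets of $\omega_1$ under inclusion embeds into the $\bD^0_3$ subsets of $\RR$ under $\leq_2$. In particular, there are infinite descending chains and antichains of size $2^{\aleph_0}$.
\end{Cor}
\begin{proof}
Given a countable set $S\subseteq\omega_1$, let $A_S$ be the union of copies of $Q_{D_{1+\alpha}(\bS^0_2)}$ for $\alpha\in S$, placed in distinct intervals $(n,n+1)$ by a fixed homeomorphism and translations. If $S\subseteq S'$, then translations on these intervals and a constant map on the remainder show that $A_S\leq_2A_{S'}$. The converse follows from the first part of Theorem \ref{piecewise}.
\end{proof}

\section{Open questions}

Theorem \ref{piecewise} leaves open the types in the finite difference hierarchy over $\bS^0_2$. There, countability and the order of the line give additional invariants.

\begin{Question}
Can one extend Theorems \ref{normal form} and \ref{piecewise} to all Borel sets by splitting each type that is not large into finitely many?
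\end{Question}

Theorems \ref{classification} and \ref{cover} describe the first level of the well-founded part and one degree on the second level.

\begin{Question}
What is the height of the well-founded part of the Wadge degrees of Borel subsets of $\RR$, and of the part below $\QQ$?
\end{Question}

The atoms are indexed by Wadge classes, but they are pairwise incomparable. It is thus not clear whether the poset remembers the order of these classes. Note that complementation is an automorphism of the poset that moves every atom.

\begin{Question}
Does every automorphism of the Wadge degrees of Borel subsets of $\RR$ map the degree of $M_\Gamma$ to itself or to its complement?
\end{Question}

Finally, the proof of Theorem \ref{path connected} depends on the existence of paths.

\begin{Question}
Does every non-trivial Borel subset of a connected Polish space lie above a minimal set?
\end{Question}

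\end{document}
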